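\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title{Truthful Cake Sharing with\\ Nearly Proportional Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cake sharing, $n$ agents with approval preferences jointly select an $\alpha$ fraction of a divisible resource, and each agent is blocked from the parts that she does not claim to desire.
Known truthful mechanisms can give large groups only an $O(1/n)$ fraction of the utility that they deserve, while the maximum Nash welfare solution represents groups well but can be manipulated.
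We show that exact truthfulness costs only a polylogarithmic factor in representation.
Our mechanism is truthful in expectation and approximates the core, average fair share, and extended justified representation within a factor of $O(\log n\cdot\log(2/\alpha))$.
For budget division over $m$ projects, this gives an excludably strategyproof rule with ratio $O(\log n\log m)$, where previous ratios were linear in $n$ or $m$.
We also obtain a deterministic truthful mechanism with the same asymptotic ratio on all instances with at most a prescribed number of breakpoints.
Finally, we prove that some loss is necessary: no truthful mechanism provides average fair share exactly, even with randomization and arbitrary blocking.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a community spends a common budget, a group that makes up a tenth of the community can reasonably expect to control a tenth of the spending.
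This principle of \emph{proportional representation} underlies much of the recent work on committee elections and participatory budgeting.
It can only be applied if the preferences are known, so we would also like the agents to have no reason to misreport them.

We study these two goals in the \emph{cake sharing} model of \citet{BeiLuSu22}.
Each agent desires part of a divisible resource, such as the opening hours of a facility, and a subset of bounded size is selected for everyone to use.
Agents can be blocked from the parts that they do not ask for.
The model contains two well-studied problems as special cases: approval-based budget division \citep{BogomolnaiaMoSt05,AzizBoMo20} and fractional committee voting \citep{SuzukiVo24}.
In that literature, truthfulness with blocking is called \emph{excludable strategyproofness}.

Bei et al.\ analyzed two mechanisms, each of which achieves one of the goals.
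The \emph{leximin solution} is truthful, but it treats a large group of like-minded agents as if it were a single agent.
The \emph{maximum Nash welfare (MNW) solution} satisfies strong representation axioms, but it is not truthful.
The gap between them is wide, as leximin misses these axioms by a factor linear in $n$.
The same is true of the conditional utilitarian rule, the standard truthful rule that takes group sizes into account \citep{AzizLeLu24}.
Is such a loss the price of truthfulness, or can a truthful mechanism come close to representing every group?

\subsection{Our Results}

We show that it can come close.
Let $n$ be the number of agents and $\alpha$ the fraction of the cake to be selected.
Our fairness notion is \emph{$\beta$-proportional fairness}: whichever piece a group buys with its share of the budget, the average factor by which its members gain is at most $\beta$.
This implies a $\beta$-approximation of the core, average fair share (AFS), extended justified representation (EJR), and the maximum Nash welfare.
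Our mechanisms use only the mildest form of blocking, in which every agent has access to all of the selected cake that she claims to desire.

In Section~\ref{sec:floors}, we introduce \emph{floor programs}.
Each agent is promised a minimum utility, her \emph{floor}, and we select the allocation that is most spread out, in the sense of entropy, among those that keep all promises.
An agent either receives exactly her floor or has no influence on the outcome, and this makes the program truthful.

In Section~\ref{sec:random}, we prove our main result: suitably drawn random floors lead to a mechanism that is truthful in expectation and $O(\log n\cdot\log(2/\alpha))$-proportionally fair ex post (Theorem~\ref{thm:main}).
The idea is that a large neglected group would contain many agents whose floors are well above what they would otherwise receive.
Each of them raises the logarithm of the selection probability on her desired cake by a constant, and there is room for only $O(\log(2/\alpha))$ such raises at any point.
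For selecting a fractional committee of $k$ out of $m$ candidates, we obtain a deterministic, anonymous, neutral, and excludably strategyproof rule with ratio $O(\log n\cdot\log(2m/k))$.
To our knowledge, no excludably strategyproof rule was known to approximate AFS or the core within $o(\min\{n,m\})$, even for $k=1$.
A sampling version of the mechanism runs in polynomial time and remains exactly truthful.

In Section~\ref{sec:deterministic}, we remove the randomness for the cake as well.
For every $b$, we give a deterministic mechanism that is truthful on all instances and has the same asymptotic ratio on all instances with at most $b$ breakpoints.
The ratio does not depend on $b$.

In Section~\ref{sec:impossibility}, we show that no truthful mechanism satisfies AFS exactly, whatever randomization and blocking it uses.
Thus the failure of MNW to be truthful is shared by every mechanism with its AFS guarantee.
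We do not know whether a constant ratio is possible.

\subsection{Related Work}

Budget division with approval preferences goes back to \citet{BogomolnaiaMoSt05}.
Without blocking, truthfulness and efficiency rule out even giving every agent a positive utility \citep{BrandlBrPe21}, and \citet{Peters18} proved an impossibility of a similar kind for discrete committees.
\citet{AzizBoMo20} introduced excludable strategyproofness and AFS.
They showed that leximin has the former property, while MNW has the latter and lies in the core.
\citet{BeiLuSu22} extended the truthfulness of leximin and the AFS guarantee of MNW to cake sharing.

Approximations of AFS and the core were studied by \citet{AzizLeLu24}, who showed that the conditional utilitarian rule of \citet{Duddy15} has ratio $\Theta(n)$ for both.
They also gave simple rules with much better ratios, but these rules are not truthful.
\citet{SuzukiVo24} generalized the conditional utilitarian rule to fractional committees.
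Their rule is excludably strategyproof and satisfies \emph{group resource proportionality}, which bounds the amount selected from the \emph{union} of a group's desired sets.
The notions that we consider bound the utilities of the members themselves, which can be smaller than this amount by a factor of the group size.

Another line of work relaxes truthfulness.
\citet{AzizLeVo26} showed that, without blocking, an agent can at most double her utility by manipulating MNW, and that no rule satisfying AFS does better.
\citet{FainGoMu16} gave an approximately truthful mechanism for an additive approximation of the core.
\citet{OnyezeLiBa25} obtained a logarithmic approximation of the core at an approximate equilibrium of a repeated game with excludable goods.
For private goods, \citet{ColeGkGo13} approximated MNW truthfully by withholding part of what each agent asks for, an option that excludable strategyproofness does not provide.

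Our truthfulness argument isolates an observation that also drives the proofs for leximin \citep{AzizBoMo20,BeiLuSu22}, namely that a slack constraint does not affect a convex program.
Our fairness analysis borrows two ideas from learning theory: leave-one-out stability \citep{BousquetEl02} and the generalization properties of maximum entropy distributions \citep{DudikPhSc07}.

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of \citet{BeiLuSu22}.
The cake is $[0,1]$, a \emph{piece} is a finite union of intervals, and $\ell$ denotes length; we ignore sets of length zero.
An \emph{instance} consists of agents $N=\{1,\dots,n\}$, a parameter $\alpha\in(0,1)$, and a \emph{desired piece} $W_i$ of positive length for each agent~$i$.
Her utility for a piece $B$ is $u_i(B)=\ell(B\cap W_i)$.
The \emph{breakpoints} of the instance are $0$, $1$, and the endpoints of the intervals forming the pieces $W_i$.

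A \emph{mechanism} selects a piece $A$ with $\ell(A)\le\alpha$ and gives each agent $i$ access to a piece $A_i\subseteq A$.
Except in Section~\ref{sec:impossibility}, $A_i$ is always the intersection of $A$ with the piece reported by~$i$.

\begin{definition}[Truthfulness]
Consider any instance and agent $i$.
Let $A_i$ be her piece when she reports $W_i$, and $A_i'$ her piece when she reports some $W_i'$ instead.
A deterministic mechanism is \emph{truthful} if we always have $u_i(A_i)\ge u_i(A_i')$.
A randomized mechanism is \emph{truthful in expectation} if we always have $\E[u_i(A_i)]\ge\E[u_i(A_i')]$.
\end{definition}

A group $S\subseteq N$ can \emph{afford} a piece $B$ if $\ell(B)\le\alpha|S|/n$.
The following notion adapts the proportional fairness ratio of \citet{EbadianKaPe24} to cake sharing.

\begin{definition}[Proportional fairness]
A piece $A$ is \emph{$\beta$-proportionally fair} if all agents have positive utility for it and, for every nonempty $S\subseteq N$ and every piece $B$ that $S$ can afford,
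\[
\frac1{|S|}\sum_{i\in S}\frac{u_i(B)}{u_i(A)}\le\beta .
\]
\end{definition}

We say that $S$ is \emph{$\theta$-cohesive} if $|S|\ge\theta n/\alpha$ and $\ell(\bigcap_{i\in S}W_i)\ge\theta$, where $\theta>0$.
\emph{Average fair share (AFS)} requires the average utility in every $\theta$-cohesive group to be at least $\theta$.
\emph{Extended justified representation (EJR)} requires some member of the group to have utility at least~$\theta$ \citep{AzizBrCo17,BeiLuSu22}.

\begin{proposition}
\label{prop:implications}
Let $A$ be $\beta$-proportionally fair.
\begin{enumerate}
\item[(a)] \emph{(Core)} No group can afford a piece $B$ with $u_i(B)>\beta u_i(A)$ for all of its members.
\item[(b)] \emph{(AFS and EJR)} Every $\theta$-cohesive group has average utility at least $\theta/\beta$. In particular, some member has utility at least $\theta/\beta$.
\item[(c)] \emph{(Nash welfare)} The geometric mean of the utilities for $A$ is at least $1/\beta$ times that for any piece of length at most $\alpha$.
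\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is immediate.
For (b), let $B$ be a piece of length $\theta$ desired by the whole group.
The definition says that the harmonic mean of the members' utilities is at least $\theta/\beta$, and the arithmetic mean is no smaller.
For (c), take $S=N$ and apply the AM-GM inequality.
\end{proof}

\begin{example}
Let $n$ be even, divide the cake into $m=n/2+1$ equal cells, and let $\alpha=1/m$.
Half of the agents desire the first cell, and each remaining agent desires a cell of her own.
The first half is $\alpha/2$-cohesive, but leximin gives every agent utility $\alpha/m$.
Hence leximin misses EJR, AFS, and the core by a factor of more than $n/4$.
\end{example}

It is convenient to work with fractional selections.
A \emph{density} is a measurable function $z\colon[0,1]\to[0,1]$, and we write $z(W)=\int_W z(x)\,dx$ for a piece $W$.
The \emph{mass} of $z$ is $z([0,1])$.
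A density that is constant between consecutive breakpoints can be \emph{rounded} to a random piece $A$ as follows.
View each interval between consecutive breakpoints as a circle, and select an arc that covers a $z$ fraction of it and starts at a uniformly random point.
Then $\ell(A)=z([0,1])$ and $\ell(A\cap W_i)=z(W_i)$ with certainty for all reported pieces $W_i$, while $\E[\ell(A\cap W)]=z(W)$ for every piece $W$.
We write $y_+=\max\{y,0\}$.

\section{Floor Programs}
\label{sec:floors}

In this section, we define the building block of our mechanisms.
Let $W_0=[0,1]$; the constraint for this dummy agent will ensure that the whole budget is spent.
Here and in Proposition~\ref{prop:key} we allow desired pieces to be empty, as this is needed in Section~\ref{sec:deterministic}.

\begin{definition}[Floor program]
Fix a piece $C$, a convex function $\Psi$ on the densities that vanish outside $C$, and \emph{floors} $t_0,t_1,\dots,t_n\ge0$, none of which depend on the reports.
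The \emph{floor program} minimizes $\Psi(z)$ over these densities subject to
\[
z(W_i)\ge\min\{t_i,\ \ell(W_i\cap C)\}\qquad\text{for } i=0,1,\dots,n.
\]
\end{definition}

\begin{lemma}
\label{lem:truthful}
Suppose that a floor program has a unique solution for every instance.
Let $z$ be the solution when agent $i$ reports $W_i$, and $z'$ the solution when she reports $W_i'$.
Then $z'(W_i\cap W_i')\le z(W_i)$.
\end{lemma}

\begin{proof}
Suppose that $z'(W_i\cap W_i')>z(W_i)$.
Then $z(W_i)<\ell(W_i\cap C)$, so the constraint of agent~$i$ gives $z(W_i)\ge t_i$.
Consequently, both $z'(W_i)$ and $z'(W_i')$ exceed $t_i$.
The first of these facts shows that $z'$ is feasible under the report $W_i$, so $\Psi(z)<\Psi(z')$ by uniqueness.
The second shows that $z'+\varepsilon(z-z')$ is feasible under the report $W_i'$ for small $\varepsilon>0$, since $z$ and $z'$ both satisfy all other constraints.
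By convexity, this density has a lower cost than $z'$, a contradiction.
\end{proof}

We now choose the cost function.
Put
\[
\mu=\alpha/2\qquad\text{and}\qquad K=\log_2(2/\alpha).
\]
Let $g\colon[0,\infty)\to\mathbb R$ be the function with $g(0)=-1$ and $g(2^k\mu)=k$ for $k=0,1,2,\dots$ that is linear between these points.
It has three properties that we will use:
\begin{itemize}
\item $g(\mu)=0$, and all slopes of $g$ on $[0,1]$ are at least $1$;
\item $g(r)\le K$ for $r\in[0,1]$, by concavity of the logarithm;
\item $g(2r)=g(r)+1$ for $r\ge\mu$.
\end{itemize}
Define
\[
G(r)=\int_0^r g(r')\,dr'\qquad\text{and}\qquad\Phi(z)=\int_0^1G(z(x))\,dx .
\]
Since $g(r)$ interpolates $\log_2(r/\mu)$, the function $\Phi$ is a version of the relative entropy.
We interpolate so that solutions can be computed exactly.
For $t=(t_1,\dots,t_n)$, let $P(t)$ be the floor program with $C=[0,1]$, cost $\Phi$, and floors $t_0=\alpha,t_1,\dots,t_n$.

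\begin{lemma}
\label{lem:structure}
The program $P(t)$ has a unique solution $z=z^t$, which has the following properties.
\begin{enumerate}
\item[(a)] It is constant between consecutive breakpoints, and $z\ge\mu$ everywhere.
\item[(b)] There are \emph{prices} $\lambda_0,\dots,\lambda_n\ge0$ such that $\lambda_i>0$ only if constraint $i$ is tight, and the total price $s(x)=\sum_{i:\,x\in W_i}\lambda_i$ satisfies
\[
g(z(x))\le s(x),\quad\text{with equality whenever } z(x)<1 .
\]
\item[(c)] If $\sum_{i\in N}t_i\le\alpha/2$, then $z$ has mass exactly $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing a density by its average on an interval between consecutive breakpoints preserves feasibility.
Since $G$ is strictly convex, this lowers the cost unless the density was already constant there.
So $P(t)$ amounts to minimizing a strictly convex function over a polytope, which is nonempty because $z\equiv1$ is feasible.
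Hence the solution exists and is unique.
Replacing $z$ by $\max\{z,\mu\}$ preserves feasibility and would lower the cost if it changed $z$, which proves~(a).

The objective is continuously differentiable and the constraints are linear, so the Karush--Kuhn--Tucker conditions hold.
As the bounds $z\ge0$ are slack, these conditions are exactly (b).

For (c), the mass is at least $\alpha$ by constraint $0$.
Suppose that it is larger, so $\lambda_0=0$.
Every point with $z(x)>\mu$ has $s(x)>0$, and therefore lies in $W_i$ for some $i\in N$ with $\lambda_i>0$.
Such an agent has $z(W_i)\le t_i$.
The mass is thus at most $\mu+\sum_{i\in N}t_i\le\alpha$, a contradiction.
\end{proof}

We fix one vector of prices for each instance and each $t$.
The next two lemmas bound the prices in opposite directions.
The first says that they cannot be high on cake that has not been fully selected.

\begin{lemma}
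\label{lem:upper}
For every piece $B$, we have $\sum_{i\in N}\lambda_i\,(u_i(B)-t_i)_+\le K\ell(B)$.
\end{lemma}

\begin{proof}
If $\lambda_i>0$, then $z(W_i)\le t_i$, and so $(u_i(B)-t_i)_+\le\int_{B\cap W_i}(1-z)$.
The sum is therefore at most $\int_B s\,(1-z)$.
Wherever $z<1$, we have $s=g(z)\le K$.
\end{proof}

The second lemma says that a floor has a high price if it is well above what the agent would receive without it.

\begin{lemma}
\label{lem:lower}
Fix $i\in N$.
Let $z=z^t$, let $z^\circ$ be the solution when $t_i$ is replaced by $0$, and let $v=z^\circ(W_i)$.
Then $z(W_i)\ge v$.
Moreover, if $t_i>0$ and $4v\le t_i\le\ell(W_i)$, then $\lambda_i\ge1/2$.
\end{lemma}

\begin{proof}
If $z^\circ$ is feasible for $P(t)$, then $z=z^\circ$.
Otherwise $v<\min\{t_i,\ell(W_i)\}\le z(W_i)$.
This proves the first claim.

For the second claim, Lemma~\ref{lem:structure}(b) gives $(g(z)-s)(z-z^\circ)\le0$ at every point.
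Hence
\[
\int g(z)(z-z^\circ)\le\sum_{j=0}^n\lambda_j\bigl(z(W_j)-z^\circ(W_j)\bigr)\le\lambda_i\,z(W_i).
\]
The last step holds because any constraint $j\ne i$ with $\lambda_j>0$ is tight for $z$ and satisfied by $z^\circ$.
Since $z$ is feasible for the program that $z^\circ$ solves, we also have $\int g(z^\circ)(z-z^\circ)\ge0$.
Subtracting,
\[
\int\bigl(g(z)-g(z^\circ)\bigr)(z-z^\circ)\le\lambda_i\,z(W_i).
\]
The integrand is nonnegative everywhere.
Where $z\ge2z^\circ$, its first factor is at least $1$, because $z^\circ\ge\mu$.
The integrand is thus at least $(z-2z^\circ)_+$, and integrating over $W_i$ yields
\[
\lambda_i\,z(W_i)\ge z(W_i)-2v .
\]
As $z(W_i)\ge t_i\ge4v$ and $t_i>0$, we conclude that $\lambda_i\ge1/2$.
\end{proof}

\section{Random Floors}
\label{sec:random}

We now choose the floors.
They must fit in the budget, yet a group that is entitled to utility~$\theta$ should contain members with floors close to $\theta$, whoever its members are.
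We therefore give each agent a floor of size $\tau$ with probability inversely proportional to $\tau$.

Let $L$ be the smallest positive integer with $2^L\ge n(L+2)$.
Then $2^L<2n(L+1)$ and $L\le2\log_2n+4$.
Put $c=\alpha/2^{L+2}$, and call the numbers $c,2c,4c,\dots,2^Lc=\alpha/4$ \emph{levels}.
Draw $T_1,\dots,T_n$ independently with
\[
\Pr[T_i=2^kc]=2^{-k-1}\quad(0\le k<L),\qquad \Pr[T_i=2^Lc]=2^{-L}.
\]
Thus
\begin{equation}
\label{eq:levels}
\Pr[T_i=\tau]\ge\frac{c}{2\tau}\ \text{ for every level }\tau,
\qquad\text{and}\qquad
\E[T_i]=\frac{c(L+2)}2\le\frac{\alpha}{8n}.
\end{equation}
Let $t=(T_1,\dots,T_n)$ if $\sum_iT_i\le\alpha/2$, and $t=(c,\dots,c)$ otherwise.
In both cases, every floor is at least $c$ and the floors sum to at most $\alpha/2$.
The distribution of $t$ has finite support and depends only on $n$ and $\alpha$.

\begin{definition}[Random floor mechanism]
The \emph{random floor mechanism} computes the density $\bar z=\E[z^t]$ and rounds it to a piece $A$ as in Section~\ref{sec:prelim}.
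\end{definition}

Let $U_i=\bar z(W_i)$, and note that $U_i\ge\min\{c,\ell(W_i)\}$.
For the rest of the paper, put
\[
\beta=32+1024(L+1)K=O\bigl(\log(2n)\cdot\log(2/\alpha)\bigr).
\]
We have not tried to optimize the constants.
The following inequality is the heart of the analysis.

\begin{proposition}
\label{prop:key}
For every piece $B$ with $\ell(B)\le\alpha$,
\[
\sum_{i\in N:\ \ell(W_i)>0}\left(\frac{u_i(B)}{U_i}-32\right)_+\le1024(L+1)K\cdot\frac{n\,\ell(B)}{\alpha}.
\]
\end{proposition}

\begin{proof}
Fix an agent $i$ with $Y:=u_i(B)>32U_i$.
We claim that
\begin{equation}
\label{eq:claim}
\E\bigl[\lambda_i(Y-t_i)_+\bigr]\ge\frac{c}{128}\left(\frac{Y}{U_i}-32\right).
\end{equation}
Since $\ell(W_i)\ge Y>U_i\ge\min\{c,\ell(W_i)\}$, we have $\ell(W_i)>c$.
Hence $z^t(W_i)\ge c$ for every draw.

Let $F$ be the event that $\sum_{j\ne i}T_j\le\alpha/4$.
By \eqref{eq:levels} and Markov's inequality, $\pi:=\Pr[F]\ge1/2$.
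Condition on values of $(T_j)_{j\ne i}$ for which $F$ holds.
Since $T_i\le\alpha/4$, we then have $t=(T_1,\dots,T_n)$ whatever the value of $T_i$.
Let $v$ be the utility of agent $i$ when her floor is $0$ and the other floors are $(T_j)_{j\ne i}$, and let $w=\max\{v,c\}$.
The number $w$ does not depend on $T_i$, and by Lemma~\ref{lem:lower},
\begin{equation}
\label{eq:w}
w\le z^t(W_i)\quad\text{for every value of }T_i.
\end{equation}

We first show that
\begin{equation}
\label{eq:conditional}
\E\bigl[\lambda_i(Y-t_i)_+\bigm|(T_j)_{j\ne i}\bigr]\ge\frac{c}{32}\left(\frac Yw-16\right).
\end{equation}
We may assume that $Y>16w$, as the left-hand side is nonnegative.
Since $Y\le\alpha$, this gives $c<4w<\alpha/4$, so there is a level $\tau$ with $4w\le\tau<8w$.
This level satisfies $4v\le\tau<Y\le\ell(W_i)$.
By Lemma~\ref{lem:lower}, $\lambda_i\ge1/2$ when $T_i=\tau$.
By \eqref{eq:levels}, the left-hand side of \eqref{eq:conditional} is therefore at least
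\[
\frac{c}{2\tau}\cdot\frac12\cdot(Y-\tau)=\frac c4\left(\frac Y\tau-1\right)\ge\frac c4\left(\frac{Y}{8w}-1\right),
\]
which proves \eqref{eq:conditional}.

Next, we average over the other floors.
By \eqref{eq:w}, $\E[w\mid F]\le U_i/\pi$, so Jensen's inequality gives $\E[1/w\mid F]\ge\pi/U_i$.
Since $\lambda_i(Y-t_i)_+$ is nonnegative outside $F$, we obtain
\[
\E\bigl[\lambda_i(Y-t_i)_+\bigr]\ge\frac{c\pi}{32}\left(\frac{\pi Y}{U_i}-16\right)\ge\frac{c}{64}\left(\frac{Y}{2U_i}-16\right),
\]
where the last step uses $\pi\ge1/2$ and $Y>32U_i$.
This is \eqref{eq:claim}.

Finally, sum \eqref{eq:claim} over all agents with $u_i(B)>32U_i$.
Lemma~\ref{lem:upper} holds for every draw, so the left-hand sides add up to at most $K\ell(B)$.
The proposition follows because $1/c=2^{L+2}/\alpha<8n(L+1)/\alpha$.
\end{proof}

Our main result now follows.

\begin{theorem}
\label{thm:main}
For all $n\ge1$ and $\alpha\in(0,1)$, the random floor mechanism is truthful in expectation, and it always selects a $\beta$-proportionally fair piece of length $\alpha$.
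\end{theorem}

\begin{proof}
By Lemma~\ref{lem:structure}, $\bar z$ is constant between consecutive breakpoints and has mass $\alpha$.
Hence $\ell(A)=\alpha$ and $u_i(A)=U_i>0$ with certainty.
If agent $i$ reports $W_i'$ and the density becomes $\bar z'$, her expected utility is $\bar z'(W_i\cap W_i')$.
Averaging Lemma~\ref{lem:truthful} over $t$ shows that this is at most~$U_i$.

If a group $S$ can afford $B$, then $n\ell(B)/\alpha\le|S|$.
Proposition~\ref{prop:key} then gives
\[
\sum_{i\in S}\frac{u_i(B)}{U_i}\le32|S|+1024(L+1)K|S|=\beta|S|.\qedhere
\]
\end{proof}

Since $\bar z\ge\alpha/2$, every agent also receives at least an $\alpha/2$ fraction of her utility for the whole cake.
No mechanism can guarantee more than an $\alpha$ fraction, as an agent may desire everything.

In fractional committee voting, there are $m$ candidates, and each agent approves some of them.
A rule assigns to each candidate a share in $[0,1]$, with the shares summing to $k<m$, and an agent's utility is the total share of her approved candidates.
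The case $k=1$ is budget division.
A rule is \emph{excludably strategyproof} if no agent gains by misreporting when she benefits only from candidates that she both approves and reports.

\begin{corollary}
\label{cor:committee}
Fractional committee voting admits a deterministic, anonymous, neutral, and excludably strategyproof rule that is $O(\log(2n)\log(2m/k))$-proportionally fair.
\end{corollary}

\begin{proof}
Represent the candidates by $m$ equal cells, let $\alpha=k/m$, and give each candidate the value of $\bar z$ on its cell.
No rounding is needed.
Anonymity and neutrality hold because the distribution of $t$ is symmetric and each $P(t)$ has a unique solution.
The other properties were shown in the proof of Theorem~\ref{thm:main}.
\end{proof}

The density $\bar z$ is an average over exponentially many floor vectors.
Because Lemma~\ref{lem:truthful} holds for each of them separately, we can sample without giving up truthfulness.

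\begin{proposition}
\label{prop:polytime}
Let $\varepsilon\in(0,1)$, and replace $\bar z$ by the average of $z^t$ over $q=\lceil8(\alpha/c)\ln(n/\varepsilon)\rceil$ independent draws of $t$.
The resulting mechanism is truthful in expectation, even if the agents know the draws.
On every instance, its piece is $2\beta$-proportionally fair with probability at least $1-\varepsilon$.
For rational inputs, its density can be computed exactly in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{proposition}

\begin{proof}
Truthfulness follows by averaging Lemma~\ref{lem:truthful} over the $q$ draws.
The random variable $z^t(W_i)$ lies in $[0,h]$, where $h=\min\{\alpha,\ell(W_i)\}$, and its mean $U_i$ is at least $ch/\alpha$.
By the Chernoff bound, the sample average is below $U_i/2$ with probability at most $e^{-qc/(8\alpha)}\le\varepsilon/n$.
A union bound and Theorem~\ref{thm:main} give the fairness claim.

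We have $\alpha/c=O(n\log(2n))$, so $q$ is polynomial.
To solve $P(t)$, write the value of $z$ on each interval between consecutive breakpoints as a sum of $O(K)$ bounded variables, one for each linear segment of $g$ on $[0,1]$.
This gives a convex quadratic program with rational data, and such programs can be solved exactly in polynomial time \citep{KozlovTaKh80}.
\end{proof}

\section{A Deterministic Mechanism}
\label{sec:deterministic}

The random floor mechanism cannot be rounded deterministically in the obvious way, since an agent who knows which part of an interval will be selected may be able to exploit this.
We instead build the rounding into the cost function, and we use different parts of the cake for different floor vectors.

\begin{theorem}
\label{thm:deterministic}
For all $n\ge1$, $\alpha\in(0,1)$, and $b\ge2$, there is a deterministic mechanism that is truthful on all instances and selects a $(2\beta+1)$-proportionally fair piece on every instance with at most $b$ breakpoints.
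\end{theorem}

\begin{proof}
Let $\T$ be the support of the distribution of $t$, let $p_t$ be the probability of $t\in\T$, and let $p_{\min}=\min_{t\in\T} p_t$.
Choose an integer $M$ so large that $\delta=b/M$ satisfies
\[
\eta:=n\delta+\sqrt{2(n+1)K\delta}\le p_{\min}\,c .
\]
Divide the cake into $M$ equal \emph{cells}, and divide each cell into \emph{slots}, one of length $p_t/M$ for each $t\in\T$.
Let $C_t$ be the union of the slots for $t$.
If a point $x$ lies at relative position $r\in[0,1]$ within its slot, put $\gamma(x)=g(r)$.
Let $Q(t)$ be the floor program with piece $C_t$, cost $\int\gamma z$, and floors $p_t\alpha,p_tt_1,\dots,p_tt_n$.

Cut $C_t$ at all breakpoints and slot boundaries.
On each resulting interval, $\gamma$ is strictly increasing.
Among densities with a given mass on the interval, the indicator of a prefix is thus the unique cheapest one, and its cost is strictly convex in the mass.
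The constraints depend only on these masses.
Hence $Q(t)$ has a unique solution, which is the indicator of a piece $A^t$.
Our mechanism selects $A=\bigcup_{t\in\T}A^t$.

\medskip\noindent\underline{Feasibility and truthfulness.}
We have $\ell(A^t)\ge p_t\alpha$ by constraint $0$.
Suppose that the inequality is strict.
Then almost every point of $A^t$ with $\gamma>0$ lies in $W_i$ for some $i\in N$ whose constraint is tight, as otherwise we could delete a short interval and lower the cost.
The part of $C_t$ with $\gamma\le0$ has length $p_t\mu$.
So $\ell(A^t)\le p_t(\mu+\sum_{i\in N}t_i)\le p_t\alpha$, a contradiction.
Therefore $\ell(A^t)=p_t\alpha$ and $\ell(A)=\alpha$.
Truthfulness follows by summing Lemma~\ref{lem:truthful} over $t\in\T$.

\medskip\noindent\underline{Comparison with the random floor mechanism.}
Consider an instance with at most $b$ breakpoints.
Let $D$ be the union of the cells with a breakpoint in their interior, so $\ell(D)\le\delta$.
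Each $W_i^*:=W_i\setminus D$ is a union of cells.
Fix $t$, and let $z$ be the solution of $P(t)$ for the desired pieces $W_1^*,\dots,W_n^*$; it is constant on each cell.
Let $\hat z$ be the density whose value on each cell is the fraction of the cell's slot for $t$ that belongs to $A^t$.
We show that $\int|\hat z-z|\le\eta$.

A subset covering an $r$ fraction of a slot for $t$ costs at least $p_tG(r)/M$, with equality for a prefix.
Thus $A^t$ costs at least $p_t\Phi(\hat z)$.
Now form a piece $A'\subseteq C_t$ by taking the prefix of relative length $z$ from each slot outside $D$, and all of each slot inside $D$.
Then $\ell(A')\ge p_t\alpha$, and for $i\in N$,
\[
\ell(A'\cap W_i)=p_t\,z(W_i^*)+\ell(W_i\cap C_t\cap D)\ge\min\{p_tt_i,\ \ell(W_i\cap C_t)\}.
\]
So $A'$ is feasible for $Q(t)$.
Since $g\le K$, it costs at most $p_t(\Phi(z)+K\delta)$.
By the optimality of $A^t$, we get $\Phi(\hat z)\le\Phi(z)+K\delta$.

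The density $\hat z$ has mass $\alpha$, and for $i\in N$,
\[
\hat z(W_i^*)\ge\frac{\ell(A^t\cap W_i)}{p_t}-\delta\ge\min\{t_i,\ell(W_i^*)\}-\delta .
\]
By adding mass at most $n\delta$ to $\hat z$, we therefore obtain a density $\tilde z$ that is feasible for the program solved by $z$, with $\Phi(\tilde z)\le\Phi(z)+(n+1)K\delta$.
On the other hand, $g$ has slope at least $1$ and $z$ is optimal, so
\[
\Phi(\tilde z)-\Phi(z)\ge\int g(z)(\tilde z-z)+\frac12\int(\tilde z-z)^2\ge\frac12\left(\int|\tilde z-z|\right)^2 .
\]
It follows that $\int|\hat z-z|\le\eta$, as claimed.

\medskip\noindent\underline{Fairness.}
Let $U_i^*$ be the utility of agent $i$ under the random floor mechanism for the desired pieces $W_1^*,\dots,W_n^*$.
For each $t$, we have $u_i(A^t)\ge p_t\hat z(W_i^*)\ge p_t(z(W_i^*)-\eta)$.
Summing over $t$ gives $u_i(A)\ge U_i^*-\eta$.

By the constraints of the programs $Q(t)$, either $W_i\subseteq A$ or $u_i(A)\ge p_{\min}c\ge\eta$.
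Let $S$ be a group and $B$ a piece that it can afford.
In the first case, $u_i(B)/u_i(A)\le1$.
In the second case, $U_i^*\le2u_i(A)$ and $u_i(B)\le\ell(B\cap W_i^*)+\delta\le\ell(B\cap W_i^*)+u_i(A)$.
In both cases,
\[
\frac{u_i(B)}{u_i(A)}\le1+\frac{2\,\ell(B\cap W_i^*)}{U_i^*},
\]
where the last term is omitted if $W_i^*$ is empty.
By Proposition~\ref{prop:key} for $W_1^*,\dots,W_n^*$, the right-hand sides sum over $S$ to at most $(2\beta+1)|S|$.
\end{proof}

Agents are free to report any number of intervals, and truthfulness holds even when the total exceeds $b$.
The mechanism uses exponentially many slots, so Theorem~\ref{thm:deterministic} is an existence result.

\section{Impossibility Result for Exact Representation}
\label{sec:impossibility}

In this section, we show that the guarantee in Proposition~\ref{prop:implications}(b) cannot be made exact.
We allow the mechanism to randomize and to choose any pieces $A_i\subseteq A$, and we require AFS only for the expected utilities $\E[u_i(A_i)]$.
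Our instance is modeled on the one that \citet{BeiLuSu22} used to show that MNW is not truthful.

\begin{theorem}
\label{thm:impossibility}
For $n=7$ and $\alpha=1/13$, no mechanism that is truthful in expectation satisfies AFS.
This holds even if an agent can only report a subset of her desired piece.
\end{theorem}

\begin{proof}
Let $X=\{2,3,4\}$ and $Z=\{5,6,7\}$.
Divide the cake into $13$ cells of length $\alpha$, and measure lengths and utilities in units of $\alpha$.
There is one cell for each of the following sets of agents, and it is desired by exactly that set:
\begin{itemize}
\item Type 1 (one cell): agent $1$ and all of $X$.
\item Type 2 (three cells): one member of $X$ and all of $Z$.
\item Type 3 (nine cells): agent $1$, two members of $X$, and one member of $Z$.
\end{itemize}
Suppose that a mechanism satisfies AFS.
Let $a$ be the expected utility of agent $1$, and let $v_X$ and $v_Z$ be the total expected utilities of $X$ and $Z$.
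Any four agents who share a cell are $4/7$-cohesive in our units, so their total utility is at least $16/7$.
Averaging over the cells of each type gives
\begin{align}
a+v_X&\ge16/7,\label{eq:t1}\\
v_X/3+v_Z&\ge16/7,\label{eq:t2}\\
a+2v_X/3+v_Z/3&\ge16/7.\label{eq:t3}
\end{align}
Every cell is desired by four agents, so $a+v_X+v_Z\le4$.
Adding $2/5$ times \eqref{eq:t1} to $3/5$ times \eqref{eq:t2}, we get $2a/5+3(4-a)/5\ge16/7$.
That is, $a\le4/7$.

Now let agent $1$ omit the cell of type~1 from her report, and let $a$, $v_X$, and $v_Z$ refer to the new instance.
Inequalities \eqref{eq:t2} and \eqref{eq:t3} still hold.
Let $x_j$ be the expected length selected from the cells of type $j$.
Then $x_1+x_2+x_3\le1$, and
\[
a\le x_3,\qquad v_X\le3x_1+x_2+2x_3,\qquad v_Z\le3x_2+x_3 .
\]
From \eqref{eq:t3}, we obtain
\[
\frac{16}7\le a+2x_1+\frac53(x_2+x_3)\le a+\frac{x_1}3+\frac53,
\]
so $x_1\ge13/7-3a$.
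From \eqref{eq:t2}, we obtain
\[
\frac{16}7\le x_1+\frac{10}3x_2+\frac53x_3\le\frac{10}3-\frac73x_1-\frac53x_3,
\]
so $7x_1+5a\le22/7$.
Together, these give $13-16a\le22/7$, that is, $a\ge69/112>4/7$.
Agent $1$ truly desires all of the cake that she reported, so her manipulation is profitable.
\end{proof}

All desired pieces in the proof are unions of cells of length $\alpha$.
Hence no excludably strategyproof rule satisfies AFS in budget division either.

\section{Conclusion and Future Work}

We have shown that when agents can be blocked from what they do not ask for, exact truthfulness is compatible with representing all groups up to a polylogarithmic factor, and that some loss in average fair share is unavoidable.
The same mechanism applies to cake sharing, budget division, and fractional committee voting.

The main open problem is to determine the best possible ratio.
Theorem~\ref{thm:impossibility} does not rule out a constant.
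Our two logarithms have separate sources: $\log n$ comes from the number of levels, and $\log(2/\alpha)$ from the range of the prices.
Removing the second would be especially interesting, since our bound is weak when $\alpha$ is exponentially small in $n$.
It also remains open whether a single deterministic mechanism can achieve a polylogarithmic ratio for every number of breakpoints.
Finally, unlike leximin, our mechanisms are not Pareto optimal, and we do not know how much representation a truthful and Pareto optimal mechanism can provide.

\end{document}
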